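\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Ob}{\overline\Omega}

\title{Optimal logistic damping, uniform boundedness, and blow-up in balanced attraction-repulsion chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Neumann problem for the chemotaxis system
$$
\begin{cases}
u_t=d\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+au-bu^\theta,\\
\tau\partial_tv_i=\Delta v_i-\lambda_iv_i+\mu_iu,\qquad i=1,2,
\end{cases}
$$
in a smooth bounded domain of $\R^N$, $N\ge3$, in the balanced case $\chi_1\mu_1=\chi_2\mu_2$. First, for $\tau=0$, we prove that solutions are global and bounded, uniformly in $d>0$, if
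$$
\lambda_1\ge\lambda_2\qquad\text{or}\qquad\theta\ge2-\frac2N .
$$
This improves the known condition $\theta>2-\frac2{N+2}$. Next, we show that in a ball our condition is also necessary for a bound uniform in $d$. For fixed $d>0$, $\lambda_1<\lambda_2$ and $N\ge5$, we obtain finite-time blow-up whenever $1<\theta<\min\{\frac N4,2-\frac4{N+2}\}$. Finally, for $\tau>0$, we prove boundedness, again uniformly in $d$, for all $\theta\ge2-\frac4{N+4}$.
\end{abstract}

\section{Introduction and Main Results}

Cells that move up the gradient of a chemical which they secrete tend to aggregate, and in the model of Keller and Segel \cite{KeSe} their density can become infinite in finite time. Two natural mechanisms oppose this: death by overcrowding, and the secretion of a second, repelling chemical, as in the model for microglia of \cite{Luca}. A system containing both is
\begin{equation}\label{main}
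\begin{cases}
u_t=d\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+au-bu^\theta,&x\in\Omega,\ t>0,\\
\tau\partial_tv_1=\Delta v_1-\lambda_1v_1+\mu_1u,&x\in\Omega,\ t>0,\\
\tau\partial_tv_2=\Delta v_2-\lambda_2v_2+\mu_2u,&x\in\Omega,\ t>0,\\
\partial_nu=\partial_nv_1=\partial_nv_2=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad \tau v_i(\cdot,0)=\tau v_{i,0},&x\in\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge3$, is a smooth bounded domain, $d,b,\chi_i,\lambda_i,\mu_i>0$, $a,\tau\ge0$, and $\theta>1$.

For $\tau=0$ the behavior of \eqref{main} depends on the sign of $\chi_1\mu_1-\chi_2\mu_2$. If it is negative, solutions are bounded even without damping \cite{TaWa}. If it is positive, strong quadratic damping gives boundedness \cite{ZhLi} (see \cite{TeWi} for one chemical), while blow-up occurs for $\theta$ close to $1$ \cite{CMTY}. We study the remaining case, and assume throughout that
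\begin{equation}\label{bal}
\chi_1\mu_1=\chi_2\mu_2 .
\end{equation}
As in \cite{TaWa,FuSe}, the functions $z=\chi_1v_1-\chi_2v_2$ and $w=v_2/\mu_2$ then satisfy
\begin{equation}\label{red}
\begin{cases}
u_t=d\Delta u-\nabla\cdot(u\nabla z)+au-bu^\theta,\\
\tau z_t=\Delta z-\lambda_1z+\kappa w,\\
\tau w_t=\Delta w-\lambda_2w+u,
\end{cases}
\qquad\kappa=\chi_2\mu_2(\lambda_2-\lambda_1).
\end{equation}
For $\kappa>0$ this is the chemotaxis system with indirect signal production. Without a source term, solutions are bounded for $N\le3$, the dimension $N=4$ is critical, and blow-up is known for closely related systems when $N\ge5$ (see \cite{FuSe,LLM,Liu,TaWi}). It is therefore natural to ask how large $\theta$ must be to control the aggregation that survives the cancellation \eqref{bal}. The best answers known to us are the following, both for fixed $d>0$.

\smallskip
\noindent$\bullet$ {\it For $\tau=0$, solutions are global and bounded if $\theta>\frac12(\sqrt{N^2+4N}-N+2)$ {\rm(Li and Xiang \cite{LiXi})}, and more generally if $\theta>\frac{2N+2}{N+2}$ {\rm(Xu and Zheng \cite{XuZh})}.}

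\smallskip
\noindent$\bullet$ {\it For $\tau=1$, solutions are global and bounded if $N\le3$ or if
\begin{equation}\label{wzz}
\theta>\min\Big\{\frac{N+2}4,\ \frac{N\sqrt{N^2+6N+17}-N^2-3N+4}4\Big\}
\end{equation}
{\rm(Wang, Zhuang and Zheng \cite{WZZ})}.}

\smallskip
These conditions are only sufficient, and the blow-up theorem of \cite{CMTY} excludes \eqref{bal}. For the parabolic-elliptic system with one chemical, Winkler \cite{Win14} and Lankeit \cite{Lan} found the exact amount of damping that limits the density however small $d$ is (see also \cite{KaSt}). It is quadratic. Our main purpose is to solve the corresponding problem for \eqref{main} under \eqref{bal}.

Initial functions are always assumed to satisfy $u_0\in C(\Ob)$, $u_0\ge0$ and $u_0\not\equiv0$. If $\tau>0$, we also assume $0\le v_{i,0}\in C^{2+\alpha}(\Ob)$ for some $\alpha\in(0,1)$, and $\partial_nv_{i,0}=0$. By the standard local theory (see \cite{TaWa,LiXi,CMTY}), \eqref{main} has a unique classical solution on a maximal interval $[0,\Tm)$, with $u>0$ for $t>0$, and
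\begin{equation}\label{ext}
\Tm<\infty\quad\Longrightarrow\quad\limsup_{t\to\Tm}\|u(\cdot,t)\|_\infty=\infty .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Our first result is a sufficient condition for boundedness.

\medskip
\noindent{\bf Theorem A.} {\it Let $\tau=0$, and suppose that
\begin{equation}\label{cond}
\lambda_1\ge\lambda_2\qquad\text{or}\qquad\theta\ge2-\frac2N .
\end{equation}
Then for every $u_0$ there is $C>0$ such that, for all $d>0$, the solution of \eqref{main} is global and $\|u(\cdot,t)\|_\infty\le C$ for all $t\ge0$.}

\begin{rk}
Since $2-\frac2N<\frac{2N+2}{N+2}$, Theorem A improves \cite{LiXi,XuZh} even for fixed $d$. At the endpoint $\theta=2-\frac2N$ there is no restriction on $b>0$ or on the mass.
\end{rk}

The next theorem shows that \eqref{cond} cannot be weakened. We write $B_R$ for the ball of radius $R$ centered at the origin.

\medskip
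\noindent{\bf Theorem B.} {\it Let $\tau=0$, $\Omega=B_R$, $\lambda_1<\lambda_2$ and $1<\theta<2-\frac2N$. For all $M>0$ and $T>0$ there is a nonnegative radial $u_0\in C_c^\infty(\Omega)$ with $\int_\Omega u_0=M$ such that the solutions $u=u_d$ of \eqref{main} satisfy
\begin{equation}\label{large}
\lim_{d\to0}\ \sup_{0\le t<\min\{T,\Tm(d)\}}\|u_d(\cdot,t)\|_\infty=\infty .
\end{equation}
Moreover, the system with $d=0$ has no nonnegative radial solution with $u\in C^1(\Ob\times[0,T])$ and $u(\cdot,0)=u_0$.}

\begin{rk}
\begin{description}
\item[(i)] Let $\tau=0$ and $\Omega=B_R$. By Theorems A and B, the solutions starting from each $u_0$ are bounded uniformly in $t$ and $d$ if and only if \eqref{cond} holds. In three dimensions the optimal exponent is $4/3$.
\item[(ii)] The preprint \cite{Xu} asserts blow-up for $d=0$, and large densities for small $d$, for logistic systems of the type \eqref{red} in every dimension. By Theorem A, large densities cannot occur in \eqref{red} when $\tau=0$ and $\theta\ge2-\frac2N$. We use no result of that preprint.
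\end{description}
\end{rk}

For smaller exponents the density becomes infinite even when $d$ is fixed.

\medskip
\noindent{\bf Theorem C.} {\it Let $\tau=0$, $d>0$, $N\ge5$, $\Omega=B_R$, $\lambda_1<\lambda_2$ and
\begin{equation}\label{condC}
1<\theta<\min\Big\{\frac N4,\ 2-\frac4{N+2}\Big\}.
\end{equation}
For all $M>0$ and $T>0$ there is $\ep_0>0$ with the following property. If $u_0\in C^\infty(\Ob)$ is positive, radial and nonincreasing in $|x|$, with $\partial_nu_0=0$, $\int_\Omega u_0=M$ and $\int_\Omega|x|^2u_0\le\ep_0$, then $\Tm<T$.}

\begin{rk}
\begin{description}
\item[(i)] To our knowledge, this is the first blow-up result under \eqref{bal} with $d>0$ and superlinear damping. It shows that no $\theta<2$ prevents blow-up in all dimensions.
\item[(ii)] For fixed $d>0$ and $N\ge6$, Theorems A and C place the threshold for blow-up between $2-\frac4{N+2}$ and $2-\frac2N$, so its distance from $2$ is of exact order $1/N$. We do not determine its value for fixed $d$.
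\end{description}
\end{rk}

Our last theorem concerns the fully parabolic system.

\medskip
\noindent{\bf Theorem D.} {\it Let $\tau>0$ and $\theta\ge2-\frac4{N+4}$. Then for every $(u_0,v_{1,0},v_{2,0})$ there is $C>0$ such that, for all $d>0$, the solution of \eqref{main} is global and $\|u(\cdot,t)\|_\infty\le C$ for all $t\ge0$.}

\begin{rk}
\begin{description}
\item[(i)] Theorem D lowers the exponent in \eqref{wzz} for every $N\ge5$, and adds the endpoint for $N=4$.
\item[(ii)] If $N\ge5$, $\lambda_1<\lambda_2$ and $2-\frac4{N+4}\le\theta<2-\frac2N$, then bounds uniform in $d$ hold for every $\tau>0$, but fail in balls for $\tau=0$.
\end{description}
\end{rk}

We add three comments on the proofs. First, they use only \eqref{red}. All four theorems therefore hold for that system with arbitrary $\kappa\in\R$ and $\lambda_1,\lambda_2>0$, once $\lambda_1\ge\lambda_2$ is read as $\kappa\le0$ and $\lambda_1<\lambda_2$ as $\kappa>0$. Second, Theorem B comes from a hollow shell that collapses to the origin. Such shells are familiar in the classical model \cite{HMV}, and the passage to the limit $d\to0$ follows the strategy of \cite{Win14,Lan}. What is specific here is that the cavity contracts almost homothetically. The shell then loses mass more slowly than any power of its radius $\rho$, while its density stays below $C\rho^{-N}$. Third, Theorem C uses the mass distribution function and a moment functional, as in \cite{JaLu,Win18}. The idea of controlling the damping through radial monotonicity is due to Fuest \cite{Fue}. Monotonicity is not available for \eqref{red}, and we prove a weaker property that suffices.

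Theorem A is proved in Section 2, which also contains estimates used later. Section 3 treats small diffusion and gives Theorem B. Theorems C and D are proved in Sections 4 and 5.

\section{Global existence and uniform boundedness}

In this section we collect the basic estimates and prove Theorem A. Constants are independent of $d$ and $t$. Throughout the paper we put
$$
g=-\Delta z,\qquad If(x)=\int_\Omega|x-y|^{2-N}f(y)\,dy .
$$
The first equation of \eqref{red} becomes
\begin{equation}\label{nondiv}
u_t=d\Delta u-\nabla z\cdot\nabla u+u\,(a+g-bu^{\theta-1}).
\end{equation}
If $g\le G$ on $\Omega\times(0,T)$ for a constant $G\ge0$, comparison with a constant gives
\begin{equation}\label{comp}
u^{\theta-1}\le\max\Big\{\|u_0\|_\infty^{\theta-1},\frac{a+G}b\Big\}\quad\text{on }\Omega\times(0,T).
\end{equation}

\begin{lem}\label{basic}
Let $\tau\ge0$ and $F(t)=\int_\Omega u\log u$. For $0<t<\Tm$,
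\begin{gather}
\|u(\cdot,t)\|_1\le e^{at}\|u_0\|_1,\qquad \|u(\cdot,t)\|_1+\int_{(t-1)_+}^t\int_\Omega u^\theta\le C,\label{mass}\\
F'+F+\frac b2\int_\Omega u^\theta\log(1+u)\le\int_\Omega ug+C.\label{ent}
\end{gather}
\end{lem}

\begin{proof}
The identity $\frac{\rm d}{{\rm d}t}\int_\Omega u=\int_\Omega(au-bu^\theta)$ and the inequality $(a+1)s\le\frac b2s^\theta+C$ give \eqref{mass}. Testing the equation with $1+\log u$, and dropping the diffusion term, gives
$$
F'\le\int_\Omega ug+\int_\Omega(1+\log u)(au-bu^\theta).
$$
Since $s\log s+(1+\log s)(as-bs^\theta)+\frac b2s^\theta\log(1+s)$ is bounded above for $s>0$, \eqref{ent} follows.
\end{proof}

The next lemma quantifies the cancellation \eqref{bal}. We write the combined signal as one integral of the heat semigroup and split its scalar weight, a technique taken from \cite[proof of Theorem A]{SaSh}.

\begin{lem}\label{kernel}
Let $0\le u\in L^\infty(\Omega)$, and let $w,z$ solve the last two equations of \eqref{red} with $\tau=0$ and Neumann conditions. Then
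\begin{equation}\label{gw}
0\le w\le C\,Iu,\qquad|g-\kappa w|\le\frac{|\kappa|}2w+C\|u\|_1,
\end{equation}
where $C$ depends only on $\Omega,\kappa,\lambda_1,\lambda_2$. Moreover,
\begin{equation}\label{Dg}
\Delta g=\kappa\lambda_2w+\lambda_1g-\kappa u .
\end{equation}
\end{lem}

\begin{proof}
The kernel of the Neumann heat semigroup $e^{s\Delta}$ is nonnegative and bounded by $C(1+s^{-N/2})e^{-c|x-y|^2/s}$ (see \cite[Chapter 3]{Dav}). As $w=\int_0^\infty e^{-\lambda_2s}e^{s\Delta}u\,ds$, the bound on $w$ follows. Next, $g=\kappa w-\lambda_1z$, which gives \eqref{Dg} and
$$
g-\kappa w=-\kappa\int_0^\infty k(s)e^{s\Delta}u\,ds,\qquad k(s)=\lambda_1\int_0^se^{-\lambda_1\sigma-\lambda_2(s-\sigma)}d\sigma .
$$
The function $k$ is nonnegative and integrable, and $k(s)\le\frac12e^{-\lambda_2s}$ on some interval $[0,s_0]$. For $s\ge s_0$ we have $0\le e^{s\Delta}u\le C\|u\|_1$. Splitting the integral at $s_0$ completes the proof.
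\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{ext}, it suffices to bound $u$ on $[0,T]$ independently of $T<\Tm$ and $d$.

\smallskip
\noindent{\bf Case I.} $\kappa\le0$. By \eqref{gw} and \eqref{mass} we have $g\le C$, and \eqref{comp} applies.

\smallskip
\noindent{\bf Case II.} $\kappa>0$ and $\theta\ge2-\frac2N$. Now $g\le C(1+Iu)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give, as in \cite{BCL},
$$
\int_\Omega u\,Iu\le C\|u\|_{2N/(N+2)}^2\le C\|u\|_1^{2/N}\int_\Omega u^{2-2/N}.
$$
Hence $\int_\Omega ug\le\frac b2\int_\Omega u^\theta\log(1+u)+C$, and \eqref{ent} yields $F\le C$. Since $s\log s\ge-1/e$, it follows that
$$
\int_{\{u>K\}}u\le\frac C{\log K}\qquad\text{for all }K\ge2 .
$$
Splitting the kernel of $I$ at a radius $r$ gives $\|If\|_\infty\le Cr^2\|f\|_\infty+r^{2-N}\|f\|_1$. Optimizing in $r$, we get $\|If\|_\infty\le C\|f\|_1^{2/N}\|f\|_\infty^{1-2/N}$. Let $U=\max\{1,\sup_{\Omega\times[0,T]}u\}$, and apply this to $f=u1_{\{u>K\}}$. As $1-\frac2N\le\theta-1$, we obtain
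$$
g\le CK+C(\log K)^{-2/N}U^{\theta-1}\quad\text{on }\Omega\times[0,T].
$$
Fix $K$ so that $C(\log K)^{-2/N}\le b/2$. Then \eqref{comp} gives
$$
U^{\theta-1}\le\max\Big\{1,\ \|u_0\|_\infty^{\theta-1},\ \frac{a+CK}b+\frac12U^{\theta-1}\Big\},
$$
which is the required bound on $U$.
\end{proof}

\section{Large densities for small diffusion}

In this section we prove Theorem B. Here and in Section 4, $\tau=0$, $\kappa>0$, $\Omega=B_R$, and all functions are radial, with $r=|x|$. By uniqueness, radial symmetry is preserved in time. We may assume $T\le1$, so that $\|u(\cdot,t)\|_1\le M_1:=e^aM$ for $t\le T$. Define
\begin{equation}\label{mWh}
m(r)=\int_0^ru(s)s^{N-1}ds,\quad W(r)=\int_r^Rm(s)s^{1-N}ds,\quad h(r)=-\frac{z_r}r=\int_0^1g(r\sigma)\sigma^{N-1}d\sigma .
\end{equation}
Then $W$ is nonincreasing and $-\Delta W=u$. By Newton's theorem,
\begin{equation}\label{newton}
Iu(x)=\int_\Omega\max\{|x|,|y|\}^{2-N}u(y)\,dy=|S^{N-1}|\big(m(R)R^{2-N}+(N-2)W(r)\big).
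\end{equation}
In this section the constants $c,C>0$ depend only on $M$, $R$, $N$ and the coefficients other than $d$. In particular, they do not depend on $\|u\|_\infty$.

We begin with the velocity field near a cavity. The essential point is that the leading term in \eqref{cav3} is quadratic in $\delta$.

\begin{lem}\label{cavity}
Let $0\le u\in L^\infty(\Omega)$ be radial, with $\|u\|_1\le M_1$ and $u=0$ in $B_\rho$, where $0<\rho\le R/4$. Then
\begin{gather}
|Nh(\rho)-\kappa W(\rho)|\le C\rho^{3-N},\qquad\max_{\Ob}g\le\kappa W(\rho)+C\rho^{3-N},\label{cav1}\\
W(\rho)\ge c\rho^{2-N}m(2\rho),\label{cav2}\\
h(\rho)-h(\rho e^\delta)\le CW(\rho)\delta^2+C\rho^{3-N}\delta\qquad\text{for }0\le\delta\le\log2 .\label{cav3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{gw} and \eqref{newton}, $w+|g|\le C\max\{r,\rho\}^{2-N}$. By \eqref{Dg}, the function $\tilde g=g-\kappa W$ satisfies $\Delta\tilde g=\kappa\lambda_2w+\lambda_1g$. Integration over $B_r$ gives
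$$
|\tilde g_r|\le Cr\max\{r,\rho\}^{2-N}\le C\rho^{3-N}.
$$
As $|\tilde g(R)|=|g(R)|\le C$, we also have $|\tilde g|\le C\rho^{3-N}$ in $\Omega$. Since $W\le W(\rho)$, with equality on $[0,\rho]$, \eqref{cav1} follows. Restricting the integral defining $W(\rho)$ to $(2\rho,4\rho)$ gives \eqref{cav2}.

For $\rho\le r\le\rho e^\delta\le2\rho$, the function $m(r\sigma)$ vanishes when $\sigma\le\rho/r$, and $1-\rho/r\le\delta$. Hence
$$
-h_r(r)=-\int_0^1g_r(r\sigma)\sigma^Nd\sigma\le\kappa r^{1-N}\int_0^1m(r\sigma)\sigma\,d\sigma+C\rho^{3-N}\le\kappa\rho^{1-N}m(2\rho)\delta+C\rho^{3-N}.
$$
We integrate over $(\rho,\rho e^\delta)$, an interval of length at most $2\rho\delta$, and use \eqref{cav2} to obtain \eqref{cav3}.
\end{proof}

\begin{lem}\label{limit}
Suppose that $d_j\to0$, and that the solutions $u_j$ of \eqref{red} with $d=d_j$ and a fixed radial $u_0$ exist and are uniformly bounded on $\Omega\times[0,T]$. Then there is a bounded, nonnegative, radial function $u$ whose signal $z$ belongs to $C([0,T];C^2(\Ob))$ and which has the following property. Let $X_t$ be the flow of $\nabla z$, and put
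$$
S(t)=\|u_0\|_\infty\exp\int_0^t\big(a+\max_{\Ob}g(\cdot,t')\big)dt',\qquad D(t)=b\int_0^tS(t')^{\theta-1}dt' .
$$
Then, for every open set $E\subset\Omega$ and $t\in[0,T]$,
\begin{equation}\label{transport}
e^{-D(t)}\int_Eu_0\le\int_{X_t(E)}u(\cdot,t)\le e^{at}\int_Eu_0 .
\end{equation}
\end{lem}

\begin{proof}
By elliptic regularity, $\nabla z_j$ is uniformly bounded. For $\varphi\in C_c^\infty(\Omega)$ the functions $t\mapsto\int_\Omega u_j\varphi$ are therefore uniformly Lipschitz. Along a subsequence, $u_j(\cdot,t)\to u(\cdot,t)$ weakly-$*$ in $L^\infty(\Omega)$ for every $t$, and $u$ is weakly-$*$ continuous in $t$. The solution map $u\mapsto z$ is compact from $L^\infty(\Omega)$ to $C^2(\Ob)$. Hence $z_j(\cdot,t)\to z(\cdot,t)$ in $C^2(\Ob)$, boundedly in $t$, and $z\in C([0,T];C^2(\Ob))$.

Let $S_j$ be defined like $S$, with $g_j$ in place of $g$. Then $S_j\to S$, and $u_j\le S_j$ by \eqref{nondiv} and the comparison principle. Along a further subsequence, $bu_j^\theta$ converges weakly-$*$ to a function $\ell$ with $0\le\ell\le bS^{\theta-1}u$. Passing to the limit in the equation gives
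$$
\int_\Omega u\varphi\,\Big|_0^t=\int_0^t\int_\Omega\big(u(\varphi_t+\nabla z\cdot\nabla\varphi)+(au-\ell)\varphi\big)
$$
for smooth $\varphi$ vanishing near $\partial\Omega$, and by approximation for such $\varphi$ of class $C^1$.

The field $\nabla z$ vanishes at $0$ and on $\partial\Omega$, so $X_t$ is a $C^1$ diffeomorphism of $\Ob$ fixing these points. Take $\varphi=\varphi_0\circ X_t^{-1}$ with $0\le\varphi_0\in C_c^\infty(E)$. Then $\varphi_t+\nabla z\cdot\nabla\varphi=0$, and $J=\int_\Omega u\varphi$ satisfies $-bS^{\theta-1}J\le J'\le aJ$ almost everywhere. We integrate and let $\varphi_0$ increase to $1_E$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix a smooth $\zeta\ge0$, supported in $[1,2]$, with $\int_{\R^N}\zeta(|x|)dx=M$, which on $(1,\frac32]$ is a positive multiple of $\exp(-(y-1)^{-1/2})$. Let
$$
u_0(x)=\rho_0^{-N}\zeta(|x|/\rho_0),
$$
where $\rho_0\le\min\{1,R/4\}$ will be chosen small. The constants below do not depend on $\rho_0$. Integrating over $1+\frac\ep2<|x|/\rho_0<1+\ep$, we find
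\begin{equation}\label{edge}
\int_{\{\rho_0<|x|<\rho_0e^\ep\}}u_0\ge c\exp(-2\ep^{-1/2})\qquad\text{for }0<\ep\le\tfrac12 .
\end{equation}
Since $\theta<2-\frac2N$, we can fix $\eta\in(0,1)$ such that
$$
\omega:=N-2-\eta-N(\theta-1)>0 .
$$

Suppose that \eqref{large} fails. By \eqref{ext}, Lemma \ref{limit} then provides a function $u$ satisfying \eqref{transport}. A nonnegative radial $C^1$ solution with $d=0$ also satisfies $u\le S$ and \eqref{transport}, by integration along characteristics. Both assertions of the theorem will therefore follow if \eqref{transport} leads to a contradiction.

Let $\rho(t)>0$ be the radius of the ball $X_t(B_{\rho_0})$, and put $H(t)=h(\rho(t),t)$. Then $H$ is continuous and $\rho'=-\rho H$. By \eqref{transport}, $u(\cdot,t)=0$ in $B_{\rho(t)}$ and $\|u(\cdot,t)\|_1\le M_1$.

\smallskip
\noindent{\bf Claim.} If $\rho_0$ is sufficiently small, then
\begin{equation}\label{boot}
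H\ge\rho^{2-N+\eta}\quad\text{on }[0,T].
\end{equation}

By \eqref{cav1} and \eqref{cav2}, $H(0)\ge c\rho_0^{2-N}-C\rho_0^{3-N}\ge2\rho_0^{2-N+\eta}$ for small $\rho_0$. By continuity, it is enough to assume \eqref{boot} on $[0,t_1]$ and to prove that $H(t_1)\ge2\rho(t_1)^{2-N+\eta}$.

On $[0,t_1]$ the radius $\rho$ decreases, so Lemma \ref{cavity} applies. We use $s=\log(\rho_0/\rho)$ as time variable. Then $ds/dt=H$ and $\rho^{3-N}\le\rho^{1-\eta}H$, and $\int_0^\infty(\rho_0e^{-s})^pds=\rho_0^p/p$ for $p>0$. By \eqref{cav1},
$$
W(\rho)\le CH,\qquad\frac{\rm d}{{\rm d}s}\log S=\frac{a+\max g}H\le N+C\rho^{1-\eta}.
$$
As $S(0)\le C\rho_0^{-N}$, it follows that $S\le C\rho^{-N}$. Hence, with $s_1=s(t_1)$ and $\rho_0$ small,
\begin{equation}\label{loss}
D(t_1)=b\int_0^{s_1}\frac{S^{\theta-1}}H\,ds\le C\int_0^{s_1}\rho^\omega ds\le C\rho_0^\omega\le1 .
\end{equation}

Next, write the radius of $X_t(B_{\rho_0e^\ep})$ as $\rho e^\delta$. Then $\delta>0$, $\delta(0)=\ep$ and $d\delta/dt=h(\rho,t)-h(\rho e^\delta,t)$. By \eqref{cav3} there is $C_1\ge1$ such that
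$$
\frac{\rm d}{{\rm d}s}\log\delta\le C_1\delta+C_1\rho^{1-\eta}\qquad\text{as long as }\delta\le\log2 .
$$
Choose $\ep=1/(8C_1(1+s_1))$, and require $C_1\rho_0^{1-\eta}/(1-\eta)\le\frac14$. As long as $\delta\le2\ep$ and $s\le s_1$, we obtain
$$
\log(\delta/\ep)\le2C_1\ep s_1+\tfrac14\le\tfrac12<\log2 .
$$
Thus $\delta<2\ep<\log2$ up to time $t_1$, and $X_{t_1}$ maps the annulus in \eqref{edge} into $B_{2\rho(t_1)}$. By \eqref{transport}, \eqref{edge} and \eqref{loss},
$$
m(2\rho(t_1),t_1)\ge c\exp\big(-C\sqrt{1+s_1}\big).
$$
Now \eqref{cav1} and \eqref{cav2} give
$$
\frac{H(t_1)}{\rho(t_1)^{2-N+\eta}}\ge c\rho_0^{-\eta}\exp\big(\eta s_1-C\sqrt{1+s_1}\big)-C\rho_0^{1-\eta}.
$$
The exponential has a positive lower bound for $s_1\ge0$. The right-hand side is therefore at least $2$ if $\rho_0$ is small, independently of $t_1$. This proves the Claim.

\smallskip
By \eqref{boot}, $(\rho^{N-2-\eta})'\le-(N-2-\eta)$ on $[0,T]$. If we also require $\rho_0^{N-2-\eta}<(N-2-\eta)T$, this contradicts $\rho(T)>0$.
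\end{proof}

\section{Finite-time blow-up}

In this section we prove Theorem C. We keep the notation \eqref{mWh}, assume $N\ge5$, and put $\Lambda=\frac4{N-2}$. Constants may now depend on $d$. They depend on $u_0$ only through $M$.

\begin{lem}\label{static}
Let $0\le u\in C(\Ob)$ be radial, with $\|u\|_1\le M_1$. Then
\begin{equation}\label{hlow}
h(r)\ge c\,m(r)r^{2-N}-C\qquad\text{for }0<r\le R.
\end{equation}
If in addition $r^{-\Lambda}u$ is nonincreasing, then, with a constant $C_2>0$ independent of $u$,
\begin{equation}\label{pt}
u\le(N+\Lambda)\,m\,r^{-N}\qquad\text{and}\qquad rg_r\le C_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi\ge1$ be the regular radial solution of $\Delta\psi=\lambda_2\psi$ with $\psi(0)=1$. It is increasing, and
$$
-r^{N-1}\psi^2(w/\psi)_r=\int_0^ru\psi s^{N-1}ds\ge m(r).
$$
Hence $w\ge W/\psi(R)^2$. By \eqref{gw}, $g\ge cW-C$. As $W$ is nonincreasing, also $h\ge cW-C$. Since $(N-2)W(r)\ge m(r)(r^{2-N}-R^{2-N})$, we obtain \eqref{hlow}.

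Now let $r^{-\Lambda}u$ be nonincreasing. Then $u(s)\ge u(r)(s/r)^\Lambda$ for $s<r$, which gives the first part of \eqref{pt}. That part says $rm_r\le(N+\Lambda)m$, so $mr^{-N-\Lambda}$ is nonincreasing.

By \eqref{gw}, \eqref{Dg} and \eqref{newton}, $\Delta g\le C(1+W)-\kappa u$. Moreover $N\int_0^rWs^{N-1}ds=r^NW(r)+\int_0^rm(s)s\,ds$. Therefore
$$
r^{N-1}g_r\le C\big(r^N+r^NW(r)+r^2m(r)\big)-\kappa m(r).
$$
Let $\ep>0$. In the integral defining $W(r)$, use $m(s)\le m(r)(s/r)^{N+\Lambda}$ for $s\le\ep r^{\Lambda/2}$, and $m(s)\le C$ for larger $s$. Since $\Lambda(N-2)/2=2$, this gives
$$
W(r)\le R^\Lambda\ep^2m(r)r^{-N}+C\ep^{2-N}r^{-2}.
$$
Consequently
$$
r^{N-1}g_r\le(C\ep^2+Cr^2-\kappa)\,m(r)+C_\ep r^{N-2}.
$$
Fix $\ep$ with $C\ep^2\le\kappa/2$. The first term on the right is nonpositive for $r\le\ep$, and bounded for $r\ge\ep$. Hence $rg_r\le C_2$ on $(0,R]$.
\end{proof}

\begin{lem}\label{mono}
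Let $u_0\in C^\infty(\Ob)$ be positive, radial and nonincreasing, with $\partial_nu_0=0$ and mass $M$. Put $T_0=\min\{1,\Lambda/(6C_2)\}$. Then $r^{-\Lambda}u(\cdot,t)$ is nonincreasing for $0\le t<\min\{T_0,\Tm\}$.
\end{lem}

\begin{proof}
Let $q=ru_r/u$. By parabolic regularity, $q$ is continuous on $[0,R]\times[0,\Tm)$ and of class $C^{2,1}$ in the interior. It vanishes at $r=0$ and $r=R$, and $q\le0$ at $t=0$. Dividing \eqref{nondiv} by $u$ and applying $r\partial_r$, we find
$$
q_t=d\Delta q+\Big(\frac{2d(q-1)}r+rh\Big)q_r-\frac{2d\,q(q+N-2)}{r^2}+rh_rq+rg_r-b(\theta-1)u^{\theta-1}q .
$$
Suppose that $q$ reaches the value $\frac\Lambda2+3C_2t$ for the first time at some $t<\min\{T_0,\Tm\}$. The point of contact is interior, and there $q_r=0$, $\Delta q\le0$ and $q_t\ge3C_2$. At that time $q\le\Lambda$ on $[0,R]$, so \eqref{pt} holds. By \eqref{mWh} we then also have $rh_r\le C_2/N$. The equation gives $q_t\le C_2(\Lambda/N+1)<3C_2$, a contradiction. Hence $q\le\Lambda$, as asserted.
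\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{condC} we can fix $\gamma$ such that
\begin{equation}\label{gam}
\max\{0,6-N\}<\gamma<2,\qquad\theta(N+2+\gamma)<2N .
\end{equation}
For $t<\min\{T_0,\Tm\}$ define
$$
\phi(t)=\int_0^R(R^\gamma-r^\gamma)\,u\,r^{N-1}dr,\qquad y=m\,r^{(\gamma+1-N)/2},\qquad Y(t)=\int_0^Ry^2dr .
$$
We integrate by parts and drop two nonnegative terms, namely the growth term and the boundary term $d\gamma R^{\gamma+N-2}u(R,t)$. This gives
$$
\phi'\ge\gamma\int_0^Rh\,m_r\,r^\gamma dr-d\gamma(\gamma+N-2)\int_0^Ru\,r^{\gamma+N-3}dr-bR^\gamma\int_0^Ru^\theta r^{N-1}dr .
$$
Another integration by parts shows that $\int_0^Rmm_rr^{\gamma+2-N}dr\ge\frac12(N-2-\gamma)Y$. By Lemmas \ref{static} and \ref{mono}, therefore,
$$
\phi'\ge cY-C-C\int_0^Ry\,r^{(\gamma+N-7)/2}dr-C\int_0^Ry^\theta r^\nu dr,\qquad\nu=N-1-\frac{\theta(N+1+\gamma)}2 .
$$
By \eqref{gam}, both $r^{\gamma+N-7}$ and $r^{2\nu/(2-\theta)}$ are integrable on $(0,R)$. Young's inequality now gives constants $c_3,C_3>0$ such that
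\begin{equation}\label{odi}
\phi'\ge c_3Y-C_3 .
\end{equation}

Let $m_0=M/|S^{N-1}|$ and $A=ae^aR^\gamma m_0$. By \eqref{mass},
\begin{equation}\label{upper}
\phi(t)\le R^\gamma m(R,t)\le R^\gamma m_0+At .
\end{equation}
Let $0<\delta<\min\{T,T_0,R^\gamma m_0/4\}$, and consider a time $t\le\delta$, $t<\Tm$, at which
\begin{equation}\label{conc}
\phi(t)>R^\gamma m_0-\delta .
\end{equation}
Then $m(R,t)\ge\frac34m_0$ and $\int_0^Rr^\gamma m_r\,dr=R^\gamma m(R,t)-\phi(t)\le(A+1)\delta$. Put $r_\delta=(4(A+1)\delta/m_0)^{1/\gamma}$, which is less than $R$ for small $\delta$. Chebyshev's inequality gives $m(r_\delta,t)\ge m_0/2$, so that
$$
Y(t)\ge\frac{m_0^2}4\int_{r_\delta}^Rr^{\gamma+1-N}dr .
$$
The right-hand side tends to infinity as $\delta\to0$. In view of \eqref{odi}, we can fix $\delta$ so that \eqref{conc} implies $\phi'(t)\ge A+2$.

By H\"older's inequality, $\int_\Omega|x|^\gamma u_0\le M^{1-\gamma/2}\ep_0^{\gamma/2}$. Thus \eqref{conc} holds at $t=0$ if $\ep_0$ is small. Suppose that $\Tm>\delta$. Then \eqref{conc} persists on $[0,\delta]$, because $\phi$ increases while it holds. Hence $\phi(\delta)\ge R^\gamma m_0+(A+1)\delta$, contrary to \eqref{upper}. We conclude that $\Tm\le\delta<T$.
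\end{proof}

\section{Uniform boundedness in the fully parabolic system}

In this section $\tau>0$, and we prove Theorem D. Fix $T<\Tm$ and write
$$
[f]_q=\sup_{0<t\le T}\|f\|_{L^q(\Omega\times((t-1)_+,t))}.
$$
Constants may depend on the initial data and on the exponents, but not on $d$ or $T$.

\begin{lem}\label{maxreg}
If $1<q<\frac{N+2}2$ and $\frac1Q=\frac1q-\frac2{N+2}$, then $[g]_Q\le C(1+[u]_q)$.
\end{lem}

\begin{proof}
Let $\lambda>0$ and $1<p<\infty$. Consider $\tau y_t=\Delta y-\lambda y+f$ with Neumann conditions and $y(\cdot,0)=0$, where $f$ is extended by zero for $t>T$. Write $f=\sum_{j\ge0}f_j$, with $f_j$ supported in $j\le t\le j+1$, and let $y_j$ be the corresponding solutions. By maximal regularity \cite{HiPr,LSU}, the norm of $y_j$ in $W^{2,1}_p(\Omega\times(j,j+3))$ is at most $C\|f_j\|_{L^p}$. On later unit time intervals this norm decays exponentially, because $\lambda>0$. Summing over $j$, we see that the $W_p^{2,1}$ norm of $y$ on each unit time interval is at most $C[f]_p$. Initial data in $C^{2+\alpha}(\Ob)$ satisfying the boundary condition add a constant to this bound.

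We apply this to $w$ with $p=q$. The embedding $W^{2,1}_q\subset L^Q$ on unit time intervals \cite[Chapter II, Lemma 3.3]{LSU} gives $[w]_Q\le C(1+[u]_q)$. We then apply it to $z$ with $p=Q$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $\beta=\frac N{N+4}$ and $q_0=1+\beta=2-\frac4{N+4}\le\theta$. Note that
\begin{equation}\label{expo}
\frac1{q_0}-\frac2{N+2}=1-\frac1{q_0},\qquad\frac{1-\beta}{q_0}=\frac2{N+2}.
\end{equation}
By \eqref{mass}, $[u]_{q_0}\le C$. By the first identity in \eqref{expo}, Lemma \ref{maxreg} and H\"older's inequality give $[ug]_1\le C$. Multiplying \eqref{ent} by $e^t$ and integrating, we get $F\le C$. Since $F\ge-|\Omega|/e$, integration of \eqref{ent} over $((t-1)_+,t)$ then gives $[u^\theta\log(1+u)]_1\le C$. Therefore
\begin{equation}\label{tail}
[u1_{\{u>K\}}]_{q_0}\le C(\log K)^{-1/q_0}\qquad\text{for all }K\ge2 .
\end{equation}

Fix $p>N+2$, and let $P=p+\beta$ and $Q=P/\beta$. Testing the equation for $u$ with $pu^{p-1}$ gives
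$$
\frac{\rm d}{{\rm d}t}\int_\Omega u^p\le(p-1)\int_\Omega u^pg+pa\int_\Omega u^p-pb\int_\Omega u^{p+\theta-1}.
$$
Here $u^{p+\theta-1}\ge u^P-1$ and $\frac pP+\frac1Q=1$. By Young's inequality,
$$
\frac{\rm d}{{\rm d}t}\int_\Omega u^p+\int_\Omega u^p+c\int_\Omega u^P\le C+C\int_\Omega|g|^Q .
$$
Integrating in the same two steps as for \eqref{ent}, we obtain
\begin{equation}\label{uP}
[u]_P^P\le C\big(1+[g]_Q^Q\big).
\end{equation}

Define $q$ by $\frac1q=\frac\beta P+\frac{1-\beta}{q_0}$. Then $q>1$, and $\frac1q=\frac1Q+\frac2{N+2}$ by \eqref{expo}. Lemma \ref{maxreg} and H\"older's inequality give
$$
[g]_Q\le C(1+[u]_q)\le CK+C[u]_P^\beta\,[u1_{\{u>K\}}]_{q_0}^{1-\beta}.
$$
We insert this in \eqref{uP}. Since $\beta Q=P$ and $[u]_P<\infty$, \eqref{tail} allows us to absorb the last term by fixing $K$ large. Hence $[u]_P\le C$.

As $P>N+2$, the $W^{2,1}_P$ estimate in the proof of Lemma \ref{maxreg} shows that $w$ is bounded and uniformly H\"older continuous on $\Ob\times[0,T]$. The maximum principle and the Schauder estimates \cite[Chapter IV]{LSU} for the equation of $z$ then give $|g|\le C$. The theorem follows from \eqref{comp} and \eqref{ext}.
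\end{proof}

\end{document}
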